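# A short proof of bounded cohomological induction for transverse groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartnick and Sarti proved that the measurable bounded cohomology of the groupoid of a cross section $Y\subset X$ is isometrically isomorphic to $H^\bullet_{cb}(G;L^\infty(X))$. We give a short, self-contained proof. Both cochain complexes are quotients of one complex of everywhere invariant Borel functions, and one explicit homotopy formula shows that both quotient maps induce isometric isomorphisms. The only tools are the theorems of Fubini and Lusin–Novikov. The proof does not need unimodularity, integrability or invariance of the measure on $X$.

## 1. Introduction

The following is the main result of Hartnick and Sarti [HS, Theorem 1]. The definitions are recalled in Section 2.

**Theorem (Hartnick–Sarti).** *Let $G$ be a unimodular locally compact second countable (lcsc) group, and let $(\mathcal G,\nu)$ be the transverse measured groupoid of an integrable transverse $G$-system $(X,\mu,Y)$. Then there is an isometric isomorphism*
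$$H^\bullet_{mb}((\mathcal G,\nu);\underline{\mathbb R})\cong H^\bullet_{cb}(G;L^\infty(X,\mu)).$$

The difficulty is that $\mu(Y)=0$ when $G$ is not discrete. An $L^\infty$ cochain over $X$ therefore cannot simply be restricted to $Y$.

**Previous work.** For a lattice $\Gamma<G$, with $X=G/\Gamma$ and $Y=\{\Gamma\}$, the theorem is the induction isomorphism of Burger and Monod; see [BM] and [Mo, §10.1].

To my knowledge, the only proof of the general theorem in the literature is the one in [HS, Sections 5–6]. It constructs a transfer space and a transfer measure, and proves that amenable $G$-spaces induce amenable $\mathcal G$-spaces. It then applies two theories of relatively injective resolutions: that of Burger and Monod for $G$, and that of Sarti and Savini [SS2] for measurable Banach bundles over $\mathcal G$. A formula on cocycles is obtained afterwards from the Poisson boundary.

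Two other results are close. Sarti and Savini [SS1] identified $H^\bullet_{cb}(G;L^\infty(X))$ with the bounded cohomology of $G\ltimes X$, and proved that bounded cohomology is invariant under a notion of similarity. More recently they showed that, in the ergodic case, $\mathcal G$ and $G\ltimes X$ are similar in Ramsay's sense [SS3]. These results do not combine directly to give the theorem. As noted in [SS3], the two papers define similarity differently. Moreover, for non-discrete $G$ the inclusion $\mathcal G\to G\ltimes X$ has null image, so it does not pull back $L^\infty$ classes.

**What is new.** We prove the theorem using two elementary lemmas, which make up Section 3. We define a complex $C^\bullet$ of everywhere invariant bounded Borel functions on $X\times G^{\bullet+1}$, in which only null sets of $X$ are discarded. Lemma 2 shows that both complexes in the theorem are quotients of it:
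$$L^\infty(X\times G^{\bullet+1})^G\ \longleftarrow\ C^\bullet\ \longrightarrow\ L^\infty(\mathcal G^{[\bullet+1]})^{\mathcal G}.$$
Lemma 3 shows, by the same formula for both arrows, that each has a homotopy inverse of norm at most one.

The proof uses no amenability, resolutions, Banach bundles, transfer spaces or boundaries. It gives a more general statement, Theorem 1. It also gives explicit cochain maps in both directions and compatibility with cup products (Section 4).

**Sources of the ideas.** The ingredients are classical.

- The homotopy is the prism operator of singular homology [Ha, proof of Theorem 2.10].
- Smoothing cochains by convolution is standard in continuous cohomology [Bl], [Mo, §7.5].
- Moving points into $Y$ by a Borel selector is the usual device in induction. It appears in [Ra], [HS] and [SS3].
- Discarding only invariant null sets follows Ramsay [Ra].
- Treating Haar measure and counting measures on the same footing follows Connes' transverse functions [Co].

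## 2. Definitions and statement

Let $G$ be an lcsc group with left Haar measure $m$. Fix a Borel function $w:G\to(0,\infty)$ with $\int w\,dm=1$. Let $G$ act in a Borel way on a standard Borel space $X$, and let $\mu$ be a quasi-invariant probability measure on $X$. Let $Y\subset X$ be a Borel set with a $\sigma$-finite Borel measure $\nu$. Put
$$P_x=\{g\in G: g^{-1}x\in Y\},\qquad\text{so that}\quad P_{ax}=aP_x\quad(a\in G).$$
We make two assumptions.

**(A)** Every $P_x$ is non-empty and countable.

**(B)** A $G$-invariant Borel set $N\subset X$ satisfies $\mu(N)=0$ if and only if $\nu(N\cap Y)=0$.

**Transverse systems satisfy (A) and (B).** In [HS], $G$ is unimodular and $\mu$ is invariant. The sets $Y_x=\{g:gx\in Y\}=P_x^{-1}$ are non-empty and locally finite, which gives (A) because $G$ is $\sigma$-compact. The transverse measure is defined by
$$\nu(A)=\int_X\sum_{g\in Y_x}1_A(gx)\,w(g)\,d\mu(x),$$
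and integrability amounts to $\nu(Y)<\infty$. If $N$ is invariant and $A=N\cap Y$, the integrand is strictly positive on $N$ and zero elsewhere. This gives (B).

**The group complex.** Let $Z_n=X\times G^{n+1}$, with the action
$$a(x;g_0,\dots,g_n)=(ax;ag_0,\dots,ag_n).$$
For a function $f$ on $Z_n$, write $f_x=f(x;\cdot)$ and
$$(df)_x(g_0,\dots,g_{n+1})=\sum_{j=0}^{n+1}(-1)^jf_x(g_0,\dots,\widehat{g_j},\dots,g_{n+1}).\tag{1}$$
Give $Z_n$ the measure $\mu\otimes m^{\otimes(n+1)}$. As in [HS, Section 6.3], $H^\bullet_{cb}(G;L^\infty(X,\mu))$ is the cohomology of $(L^\infty(Z_\bullet)^G,d)$. This is well known to agree with the definition by continuous cochains; we include a proof in Section 4.3.

**The groupoid complex.** The groupoid $\mathcal G=(G\ltimes X)|_Y$ has an arrow $g:g^{-1}y\to y$ for each $y\in Y$ and $g\in P_y$. Arrows are composed by multiplication in $G$. The space of $(n+1)$-tuples of arrows with a common target is therefore the Borel set
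$$\mathcal G^{[n+1]}=\{(y;g_0,\dots,g_n):y\in Y,\ g_0,\dots,g_n\in P_y\}\subset Z_n .$$
Its measure is the $\nu$-integral of the counting measures on the fibres over $Y$. Thus a Borel subset is null exactly when its projection to $Y$ is $\nu$-null.

The space $L^\infty(\mathcal G^{[n+1]})^{\mathcal G}$ consists of the classes of bounded Borel functions $F$ such that
$$F(g^{-1}z)=F(z)\quad\text{for almost every }z=(y;g_0,\dots,g_n)\text{ and all }g\in P_y.\tag{2}$$
With the differential (1), these spaces form a complex whose cohomology is $H^\bullet_{mb}((\mathcal G,\nu);\underline{\mathbb R})$. This is the definition in [HS, Section 1.2], written in coordinates.

In any complex of normed spaces, the seminorm of a cohomology class is the infimum of the norms of the cocycles representing it.

**Theorem 1.** *Under assumptions (A) and (B), for every $n\ge0$ there is an isometric isomorphism*
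$$\Phi:H^n_{cb}(G;L^\infty(X,\mu))\longrightarrow H^n_{mb}((\mathcal G,\nu);\underline{\mathbb R}).$$

Since transverse systems satisfy (A) and (B), this contains the Hartnick–Sarti theorem.

Besides Fubini's theorem we use the **Lusin–Novikov theorem** [Ke, Theorem 18.10] in the following form. Let $X$ and $W$ be standard Borel spaces, and let $S\subset X\times W$ be a Borel set whose sections $S_x$ are countable. Then the projection of $S$ to $X$ is Borel, and there is a Borel map $b$ on this projection with $b(x)\in S_x$.

In particular, by (A) we can fix a Borel map $b:X\to G$ with $b(x)\in P_x$ for all $x$.

## 3. Proof of Theorem 1

Let $B^n$ be the space of bounded Borel functions $f:Z_n\to\mathbb R$ such that $f(az)=f(z)$ for **all** $a\in G$ and **all** $z\in Z_n$.

Let $\lambda=(\lambda_x)_{x\in X}$ denote either of two families of $\sigma$-finite measures on $G$:

- the constant family $\lambda_x=m$, written $\lambda=m$;
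- the family of counting measures on the sets $P_x$, written $\lambda=\kappa$.

Define seminorms on $B^n$ by
$$\|f\|=\operatorname*{ess\,sup}_{x\in X}\ \sup_{G^{n+1}}|f_x|,\qquad\quad \|f\|_\lambda=\operatorname*{ess\,sup}_{x\in X}\ \|f_x\|_{L^\infty(\lambda_x^{\otimes(n+1)})}.$$
Here "ess sup" means the least bound valid outside a $\mu$-null set, so no measurability in $x$ is required.

Dividing $B^n$ by the functions of seminorm zero gives normed spaces $C^n$ and $C^n_\lambda$, respectively. The operator $d:B^n\to B^{n+1}$ has norm at most $n+2$ for each seminorm, so $C^\bullet$ and $C^\bullet_\lambda$ are complexes. Since $\|f\|_\lambda\le\|f\|$, the identity of $B^\bullet$ induces cochain maps
$$q_\lambda:C^\bullet\to C^\bullet_\lambda$$
of norm at most one.

**Lemma 2.** *The following maps are isometric isomorphisms of complexes:*

*(a) $C^\bullet_m\to L^\infty(Z_\bullet)^G$, sending $f$ to its class;*

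*(b) $C^\bullet_\kappa\to L^\infty(\mathcal G^{[\bullet+1]})^{\mathcal G}$, sending $f$ to the class of its restriction.*

*Proof.* Both maps are defined on $B^\bullet$, take values in invariant classes, and commute with $d$. We must show that they are onto, and that the image of $f$ has norm $\|f\|_m$ and $\|f\|_\kappa$, respectively. For $z=(x;g_0,\dots,g_n)$ put $\bar z=g_0^{-1}z$. The map $z\mapsto\bar z$ is Borel and constant on $G$-orbits.

(a) The norms agree by Fubini. Let $F$ be a bounded Borel function representing an invariant class, and put
$$f(z)=\int_G F(u\bar z)\,w(u)\,dm(u).$$
Then $f\in B^n$. By Fubini, almost every $z$ satisfies $F(az)=F(z)$ for almost every $a\in G$. Right translations preserve $m$-null sets, so for such $z$ we have $F(ug_0^{-1}z)=F(z)$ for almost every $u$. Hence $f=F$ almost everywhere.

(b) For $f\in B^n$ and $c\ge0$, let
$$N=\{x\in X:\ |f_x(p)|>c\text{ for some }p\in P_x^{n+1}\}.$$
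This set is $G$-invariant, and it is Borel by Lusin–Novikov. We have $\|f\|_\kappa\le c$ if and only if $\mu(N)=0$. The restriction of $f$ has norm at most $c$ if and only if $\nu(N\cap Y)=0$. So the norms agree by (B).

Given a bounded Borel $F$ satisfying (2), extend it by zero to $Z_n$ and put $f(z)=F(\bar z)$. Then $f\in B^n$. Taking $g=g_0$ in (2) shows that $f=F$ almost everywhere on $\mathcal G^{[n+1]}$. $\square$

**Lemma 3.** *For $\lambda=m$ and for $\lambda=\kappa$, the map $q_\lambda$ induces an isometric isomorphism in cohomology.*

*Proof.* For $x\in X$ and $g\in G$, define a probability measure $\rho_{x,g}$ on $G$ by
$$d\rho_{x,g}(h)=w(g^{-1}h)\,dm(h)\quad\text{if }\lambda=m,\qquad\quad \rho_{x,g}=\delta_{g\,b(g^{-1}x)}\quad\text{if }\lambda=\kappa.$$
Note that $g\,b(g^{-1}x)\in gP_{g^{-1}x}=P_x$. In both cases, for all $x$, $g$ and $a$,
$$\rho_{ax,ag}=a_*\rho_{x,g}\qquad\text{and}\qquad\rho_{x,g}\ll\lambda_x.\tag{3}$$
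Given $x$ and $g_0,g_1,\dots$, let $h_0,h_1,\dots$ be independent random elements of $G$, where $h_i$ has law $\rho_{x,g_i}$. Write $\mathbb E$ for the expectation. For $f\in B^n$ define
$$(Tf)_x(g_0,\dots,g_n)=\mathbb E\,f_x(h_0,\dots,h_n),$$
$$(Kf)_x(g_0,\dots,g_{n-1})=\sum_{i=0}^{n-1}(-1)^i\,\mathbb E\,f_x(g_0,\dots,g_i,h_i,\dots,h_{n-1}),$$
with $K=0$ on $B^0$. These bounded functions are Borel: by Fubini if $\lambda=m$, and by composition of Borel maps if $\lambda=\kappa$. They are invariant by the first part of (3). So $Tf\in B^n$ and $Kf\in B^{n-1}$.

*Step 1: the homotopy identity.* By linearity of $\mathbb E$ we have $dT=Td$. We claim that, pointwise,
$$dKf+Kdf=Tf-f.\tag{4}$$
Fix $(x;g_0,\dots,g_n)$, and for $0\le i,j\le n$ put
$$\alpha_{ij}=f_x(g_0,\dots,\widehat{g_j},\dots,g_i,h_i,\dots,h_n)\qquad(j\le i),$$
$$\beta_{ij}=f_x(g_0,\dots,g_i,h_i,\dots,\widehat{h_j},\dots,h_n)\qquad(j\ge i).$$
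At this point of $Z_n$, the definitions give
$$Kdf=\mathbb E\Big[\sum_{j\le i}(-1)^{i+j}\alpha_{ij}-\sum_{j\ge i}(-1)^{i+j}\beta_{ij}\Big],$$
$$dKf=\mathbb E\Big[-\sum_{j<i}(-1)^{i+j}\alpha_{ij}+\sum_{j>i}(-1)^{i+j}\beta_{ij}\Big].$$
Their sum is $\mathbb E\sum_i(\alpha_{ii}-\beta_{ii})$. Since $\beta_{ii}=\alpha_{i+1,i+1}$ for $i<n$, it telescopes to $\mathbb E[\alpha_{00}-\beta_{nn}]=Tf-f$.

*Step 2: the estimates.* We claim that, for $f\in B^n$,
$$\|Tf\|\le\|f\|_\lambda,\qquad \|Kf\|_\lambda\le n\|f\|_\lambda,\qquad \|Kf\|\le n\|f\|.\tag{5}$$
The last inequality is immediate. For the other two, fix $x$ and suppose that $|f_x|\le c$ almost everywhere. In this step, "almost everywhere" refers to powers of $\lambda_x$.

By the second part of (3), the law of $(h_0,\dots,h_n)$ is absolutely continuous with respect to $\lambda_x^{\otimes(n+1)}$ for every $(g_0,\dots,g_n)$. Hence $|(Tf)_x|\le c$ **everywhere**. This gives the first inequality.

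Now fix $i<n$. By Fubini, for almost every $(g_0,\dots,g_i)$ we have $|f_x(g_0,\dots,g_i,\cdot)|\le c$ almost everywhere. For such $(g_0,\dots,g_i)$ and any $g_{i+1},\dots,g_{n-1}$, the law of $(h_i,\dots,h_{n-1})$ is absolutely continuous with respect to $\lambda_x^{\otimes(n-i)}$. So the $i$-th term of $(Kf)_x$ has absolute value at most $c$ there. Summing over $i$ gives $|(Kf)_x|\le nc$ almost everywhere, and hence the second inequality.

*Step 3: conclusion.* By (5), $T$ induces a cochain map $T_\lambda:C^\bullet_\lambda\to C^\bullet$ of norm at most one, and $K$ descends to both $C^\bullet$ and $C^\bullet_\lambda$. By (4), both $T_\lambda q_\lambda$ and $q_\lambda T_\lambda$ are homotopic to the identity. Thus $q_\lambda$ and $T_\lambda$ induce mutually inverse maps in cohomology. Neither map increases seminorms, so both are isometric. $\square$

*Proof of Theorem 1.* Lemmas 2 and 3 give isometric isomorphisms
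$$H^n_{cb}(G;L^\infty(X,\mu))\cong H^n(C_m^\bullet)\ \xleftarrow{\ (q_m)_*\ }\ H^n(C^\bullet)\ \xrightarrow{\ (q_\kappa)_*\ }\ H^n(C_\kappa^\bullet)\cong H^n_{mb}((\mathcal G,\nu);\underline{\mathbb R}).$$
Take $\Phi=(q_\kappa)_*\circ(q_m)_*^{-1}$. $\square$

## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1. Explicit formulas

The maps $q_m$ and $q_\kappa$ involve no choices, so $\Phi$ does not depend on $w$ or $b$. By the proof of Lemma 3, $\Phi$ is induced by $q_\kappa T_m$. For a representative $f\in B^n$, this map is given by
$$(q_\kappa T_mf)(y;p_0,\dots,p_n)=\int_{G^{n+1}}f(y;p_0u_0,\dots,p_nu_n)\prod_{i=0}^n w(u_i)\,dm(u_i).$$
The inverse is induced by $q_mT_\kappa$. For a groupoid cochain $F$, this map is given by
$$(q_mT_\kappa F)(x;g_0,\dots,g_n)=F(p_0^{-1}x;\,e,\,p_0^{-1}p_1,\dots,p_0^{-1}p_n),\qquad p_i=g_i\,b(g_i^{-1}x).$$

If $f\in B^n$ satisfies $df=0$ everywhere, then it is a cocycle of $C^\bullet$, so $\Phi[f]$ is just the class of the restriction of $f$ to $\mathcal G^{[n+1]}$. This applies to every bounded continuous invariant cocycle $c:G^{n+1}\to\mathbb R$, viewed as a function independent of $x$. Hence the composition
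$$H^n_{cb}(G;\mathbb R)\to H^n_{cb}(G;L^\infty(X,\mu))\xrightarrow{\ \Phi\ }H^n_{mb}((\mathcal G,\nu);\underline{\mathbb R})$$
sends $[c]$ to the class of $(y;p_0,\dots,p_n)\mapsto c(p_0,\dots,p_n)$. This is the restriction map used in the applications of [HS], where the formula is proved for harmonic $c$.

### 4.2. Cup products

For $f\in B^k$ and $f'\in B^l$, put
$$(f\cup f')_x(g_0,\dots,g_{k+l})=f_x(g_0,\dots,g_k)\,f'_x(g_k,\dots,g_{k+l}).$$
All three seminorms are submultiplicative, so this product descends to $C^\bullet$, $C_m^\bullet$ and $C_\kappa^\bullet$. On the last two it is the usual cup product. The maps $q_m$ and $q_\kappa$ preserve it, because both are induced by the identity of $B^\bullet$. Therefore $\Phi$ is an isomorphism of graded algebras.

### 4.3. Continuous cochains

Continuous bounded cohomology is often defined using the complex $D^\bullet$, where $D^n$ consists of the bounded, norm-continuous, $G$-equivariant maps $c:G^{n+1}\to L^\infty(X,\mu)$. It is standard that this gives the same seminormed cohomology as $L^\infty(Z_\bullet)^G$; see [Mo, §7.5]. The operators of Lemma 3 prove this too.

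A map $c\in D^n$ has separable range, so it is a uniform limit of Borel maps with countably many values. Choose Borel representatives of those values, take the pointwise upper limit, and truncate. This gives a bounded Borel function $F$ on $Z_n$ such that $F(\cdot\,;\mathbf g)$ represents $c(\mathbf g)$ for every $\mathbf g\in G^{n+1}$. By Fubini, the class of $F$ is invariant and is determined by $c$. By Fubini and continuity, its norm is $\sup_{\mathbf g}\|c(\mathbf g)\|_\infty$. Thus $D^\bullet$ is a normed subcomplex of $L^\infty(Z_\bullet)^G=C^\bullet_m$.

Take $T$ and $K$ for $\lambda=m$. They can be computed on any bounded Borel representative, since the proof of (5) did not use invariance.

The operator $T$ maps $C_m^n$ into $D^n$, because left translation is continuous on $L^1(G^{n+1})$. The operator $K$ maps $D^n$ into $D^{n-1}$. Indeed, up to sign, the $i$-th term of $Kc$ is
$$\int_{G^{n-i}} c(g_0,\dots,g_i,g_iu_i,\dots,g_{n-1}u_{n-1})\prod_{j=i}^{n-1}w(u_j)\,dm(u_j),$$
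which is norm-continuous in $(g_0,\dots,g_{n-1})$ by dominated convergence.

By (4), the inclusion $D^\bullet\to C^\bullet_m$ and the map $T:C^\bullet_m\to D^\bullet$ are homotopy inverses. Both have norm at most one. So Theorem 1 holds with either definition of $H^\bullet_{cb}$.
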